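\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\qand}{\quad\text{and}\quad}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\m}{Leb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\inter}{int}

\title[Physical measures of sectional-hyperbolic attracting sets]
{A short proof of finiteness and statistical stability of physical
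measures for sectional-hyperbolic attracting sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Araujo's theorem that a sectional-hyperbolic
attracting set of a H\"older-$C^1$ vector field carries finitely many
ergodic physical/SRB measures, which describe Lebesgue almost every
orbit attracted to it. Existence, finiteness and the covering of the
basin all follow from one inequality, obtained by estimating volumes of
dynamical balls. The proof uses no cross-sections, periodic orbits,
stable foliation or local analysis at the equilibria. The same
estimates give statistical stability without entropy expansiveness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of the results}

Let $\phi_t$ be a flow on a compact manifold $M$. The \emph{basin} of
an invariant probability measure $\mu$ is
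\[
B(\mu)=\Big\{x\in M:\ \frac1T\int_0^T\delta_{\phi_tx}\,dt
\xrightarrow[T\to\infty]{}\mu\ \text{ in the weak$^*$ topology}\Big\},
\]
and $\mu$ is \emph{physical} if $B(\mu)$ has positive volume. Bowen and
Ruelle \cite{BR} showed that one such measure describes almost every
orbit near a hyperbolic attractor. Sectional-hyperbolic sets \cite{MM}
form a larger class, containing the Lorenz attractor, in which regular
orbits may accumulate on equilibria.

Physical measures for these sets were obtained in \cite{APPV,Sa} when
the center-unstable bundle is two-dimensional, and in \cite{LeY,CYZ}
for transitive attractors in any dimension. Araujo \cite{Ar} proved the
general theorem, without transitivity. His proof builds a global
Poincar\'e map and follows center-unstable disks through its
discontinuities until they approach one of finitely many periodic
orbits. It then invokes the existence theorem of \cite{CYZ}, Pesin
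theory and the absolute continuity of the stable foliation. Statistical
stability is deduced from the robust entropy expansiveness proved in
\cite{PYY1}. A later approach \cite{ASS} adapts the disk construction
of \cite{ABV} to $C^2$ flows with non-uniform sectional expansion, and
takes slow recurrence to the equilibria as a hypothesis.

Here we prove Araujo's theorem directly, working with the time-one map
and the volume of the ambient manifold.

\subsection{Preliminary definitions}

Let $M$ be a compact Riemannian manifold without boundary, with
distance $d$ and normalized volume $\m$. Let $G$ be a
\emph{H\"older-$C^1$} vector field, that is, $DG$ is $\alpha$-H\"older
for some $\alpha\in(0,1)$. Write $\phi_t$ for its flow and $\sing(G)$
for its set of zeros. An open set $U$ is a \emph{trapping region} if
$\phi_t(\overline U)\subset U$ for all $t>0$. Then
$\Lambda=\bigcap_{t>0}\phi_t(U)$ is an \emph{attracting set}, with
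\emph{topological basin}
\[
\cB=\{x\in M: d(\phi_tx,\Lambda)\to0\text{ as }t\to+\infty\}\supset U.
\]
We write $\Jac(A|F)$ for the factor by which a linear map $A$
multiplies volume on a subspace $F$. The set $\Lambda$ is
\emph{sectional-hyperbolic} if it has a continuous invariant splitting
$T_\Lambda M=E^s\oplus E^{cu}$, with $\dim E^s\ge1$ and
$k=\dim E^{cu}\ge2$, and there are $C,\theta>0$ such that
\begin{gather*}
\|D\phi_t|E^s_x\|\le Ce^{-\theta t},\qquad
\|D\phi_t|E^s_x\|\,\|D\phi_{-t}|E^{cu}_{\phi_tx}\|\le Ce^{-\theta t},\\
\Jac(D\phi_t|P)\ge C^{-1}e^{\theta t}
\end{gather*}
for all $x\in\Lambda$, $t\ge0$ and two-dimensional subspaces
$P\subset E^{cu}_x$. The usual definition also asks that the equilibria
in $\Lambda$ be hyperbolic. We shall not need this.

An invariant probability measure is \emph{SRB} if it has a positive
Lyapunov exponent almost everywhere and its conditional measures on
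unstable manifolds are absolutely continuous.

\subsection{Statement of the results}

The main result is \cite[Theorem A]{Ar}.

\begin{maintheorem}\label{thm:A}
Let $\Lambda$ be a sectional-hyperbolic attracting set of a
H\"older-$C^1$ vector field. Then $\Lambda$ supports only finitely many
physical measures $\mu_1,\dots,\mu_N$, and
\[
\m\big(\cB\setminus(B(\mu_1)\cup\dots\cup B(\mu_N))\big)=0 .
\]
Each $\mu_i$ is ergodic and SRB, and
$h_{\mu_i}(\phi_1)=\int\log\Jac(D\phi_1|E^{cu})\,d\mu_i>0$.
\end{maintheorem}

We also recover statistical stability \cite[Theorem B]{Ar}, for
perturbations which need only be $C^1$.

\begin{maintheorem}\label{thm:B}
In the setting of Theorem~\ref{thm:A}, let $G_j\to G$ in the $C^1$
topology, and let $\lambda_j$ be a physical measure of $G_j$ supported
in the trapping region $U$. Then every weak$^*$ accumulation point of
$(\lambda_j)$ is a convex combination of $\mu_1,\dots,\mu_N$.
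\end{maintheorem}

The description of $\cB$ by periodic orbits in \cite[Theorem C]{Ar} is
neither used nor reproved here.

The proof of Theorem~\ref{thm:A} has three steps. First, equilibria
expand center-unstable volume but carry no entropy. So typical orbits
spend little time near them, and have many \emph{good times}, from
which the speed $|G|$ decays at most slowly into the past. Second, at a
good time a scalar differential inequality controls the whole dynamical
ball, and hence its volume. Third, concatenating two good orbit
segments gives
\begin{equation}\label{eq:key}
\m(A\cap Y)\le C\,\m(A)\,\m(A\cap R\cap Y).
\end{equation}
Here $Y$ is a fixed set met by almost every orbit in $\cB$, the set $R$
is the union of the basins of all ergodic measures, and $A$ is any
Borel set saturated by forward asymptotic orbits. Taking
$A=M\setminus R$ shows that $R$ covers almost all of $\cB$. Cancelling
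$\m(A\cap Y)$ shows that a saturated subset of $\cB$ has volume zero or
at least $1/C$, which gives finiteness.

Several ingredients come from earlier work, and are proved below in the
form we need. The entropy inequality in the first step is due to
Catsigeras, Cerminara and Enrich \cite{CCE} and to Crovisier, Yang and
Zhang \cite{CYZ}, who applied it to these flows. Its persistence under
$C^1$ limits, without entropy expansiveness, is due to Gan, Yang, Yang
and Zheng \cite{GYYZ}. We derive it by Misiurewicz's argument; compare
\cite{BY}. Good times are a variant of the hyperbolic times of
\cite{ABV} and are found by Pliss's argument. The second step extends
the volume lemma of \cite{BR}. Its closest precedent is the work of
Pacifico, Yang and Yang \cite{PYY2}, who control dynamical balls at
Pliss times of recurrence by means of Liao's scaled linear Poincar\'e
flow. We keep Liao's idea of measuring vectors relative to $|G|$, and
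combine it with boundary value coordinates in the manner of Shilnikov.
The simplification comes from Lemma~\ref{le:linear}, which replaces
Poincar\'e maps, and from \eqref{eq:key}, which replaces stable
holonomies and the construction of measures on unstable disks.

Besides basic ergodic theory (the theorems of Birkhoff and Oseledets,
ergodic decomposition and the elementary properties of entropy), we
quote only the following. Let $\Sigma^+$ denote the sum of the positive
Lyapunov exponents, with multiplicity.

\begin{theorem}\label{thm:classical}
Let $\nu$ be an invariant probability measure of a $C^1$ diffeomorphism
$f$ of $M$.
\begin{enumerate}
\item \textup{(Ruelle \cite{Ru})} $h_\nu(f)\le\int\Sigma^+\,d\nu$.
\item \textup{(Ledrappier--Young \cite{LY}; see \cite{Br} for this
regularity)} If $f$ is H\"older-$C^1$ and equality holds, then $\nu$
has absolutely continuous conditional measures on unstable manifolds.
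\end{enumerate}
\end{theorem}

Item (2) plays no part in existence, ergodicity, finiteness or the
covering of $\cB$. It is used only to pass from the entropy formula to
the SRB property, and in Theorem~\ref{thm:B}.

\subsection{Organization of the text}

Section~\ref{sec:prelim} collects two standard consequences of
domination. The three steps above occupy Sections~\ref{sec:rec},
\ref{sec:balls} and~\ref{sec:finite}. Theorem~\ref{thm:B} is proved in
Section~\ref{sec:stab}.

\section{Preliminary results on cones and dynamical balls}
\label{sec:prelim}

The letter $C$ denotes positive constants which may change from line to
line, but do not depend on the points, sets or times under
consideration. We write $a\asymp b$ if $C^{-1}\le a/b\le C$.

\subsection{Center-unstable cone fields}

Extend $E^s\oplus E^{cu}$ continuously to a neighborhood of $\Lambda$,
without requiring invariance. Set
$\cC_a(x)=\{v\in T_xM:|v^s|\le a|v^{cu}|\}$ and $\cC=\cC_1$. A
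\emph{$cu$-space} at $x$ is a $k$-dimensional subspace contained in
$\cC(x)$.

Multiplying the vector fields by a positive constant does not affect
the theorems. We may therefore assume that $f=\phi_1$ has the following
properties at each $x\in\overline V$, where $V=\phi_T(U)$ and $T$ is
large.
\begin{itemize}
\item[(C1)] $Df\,\cC(x)\subset\cC_{1/2}(fx)$.
\item[(C2)] If $0\ne v\in\cC(x)$ and $Df\,u\notin\cC(fx)$, then
$|Df\,u|/|Df\,v|\le e^{-1}|u|/|v|$.
\item[(C3)] If $u,v$ lie in a common $cu$-space, then
$|Df\,u\wedge Df\,v|\ge e\,|u\wedge v|$.
\item[(C4)] $Df$ is $\frac12$-Lipschitz, for the Grassmannian distance,
on the set of $k$-dimensional subspaces contained in $\cC_2(x)$.
\end{itemize}
Indeed, for a large constant, domination and sectional expansion give
these properties on $\Lambda$ with room to spare, and they extend to a
neighborhood by continuity. Note that $f(\overline V)\subset V$.

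On $\Lambda$ we have $G^s(x)=D\phi_t\,G^s(\phi_{-t}x)\to0$ as
$t\to+\infty$, so $G\in E^{cu}$. Hence the open set
\[
\Omega=\{x\in V:|G^s(x)|<|G^{cu}(x)|\}
\]
contains $\Lambda\setminus\sing(G)$. It contains no equilibria and is
exhausted by the compact sets
$\Omega_\eta=\{x:B(x,\eta)\subset\Omega\}$, $\eta>0$. Fix $L\ge1$ with
$\|\nabla G\|\le L$. Then $|G|$ is $L$-Lipschitz on $M$, and
$t\mapsto\log|G(\phi_tx)|$ is $L$-Lipschitz along regular orbits.

\subsection{Coordinates on dynamical balls}

For $x\in V$ and $y$ near $x$, let $p_x(y)\in E^s_x$ and
$q_x(y)\in E^{cu}_x$ be the components of $\exp_x^{-1}y$. Fix $r_0>0$
so small that, for $y\in V\cap B(x,r_0)$ and $v\in T_yM$,
\begin{equation}\label{eq:proj}
|Dq_x\,v|\ge|v|/3\ \text{ if }v\in\cC(y),\qquad
|Dp_x\,v|\ge|v|/3\ \text{ if }v\notin\cC(y).
\end{equation}
On a small ball, $\exp_{fx}^{-1}\circ f\circ\exp_x$ is $C^1$-close to
$Df(x)$. By (C1) and the mean value inequality, we may also assume
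that, for $y,z\in B(x,r_0)$,
\begin{equation}\label{eq:chord}
\exp_x^{-1}y-\exp_x^{-1}z\in\cC(x)\implies
\exp_{fx}^{-1}fy-\exp_{fx}^{-1}fz\in\cC(fx).
\end{equation}
Put $d_n(x,y)=\max_{0\le j\le n}d(f^jx,f^jy)$ and
$B_n(x,r)=\{y\in V:d_n(x,y)<r\}$. Define
\[
J_n(y)=\min\{\Jac(Df^n|F):F\text{ is a $cu$-space at }y\}.
\]
By (C1), $J_{n+m}(y)\ge J_n(y)J_m(f^ny)$. We describe a point of a
dynamical ball by its initial stable coordinate and its final
center-unstable coordinate:
\[
H=H_{x,n}:B_n(x,r_0)\to E^s_x\times E^{cu}_{f^nx},\qquad
H(y)=\big(p_x(y),\,q_{f^nx}(f^ny)\big).
\]
The target carries the maximum norm and the product volume.

\begin{lemma}\label{le:upper}
For $x\in V$, the map $H$ is a diffeomorphism onto an open set, and
$|\det DH(y)|\asymp\Jac(Df^n|F)$ for some $cu$-space $F$ at $y$.
Consequently
\begin{equation}\label{eq:upper}
\int_{B_n(x,r_0)}J_n\,d\m\le C .
\end{equation}
The same holds, with uniform constants, for all diffeomorphisms
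$C^1$-close to $f$.
\end{lemma}

\begin{proof}
Suppose $H(y)=H(z)$. In the chart at $x$, the difference of $y$ and $z$
lies in $E^{cu}_x$. By \eqref{eq:chord}, the difference of $f^ny$ and
$f^nz$ in the chart at $f^nx$ lies in the cone. Its center-unstable
component vanishes, so $y=z$.

By \eqref{eq:proj}, $F=\ker Dp_x(y)$ is a $cu$-space. On
$F^\perp\oplus F$ the map $DH(y)$ is block triangular, so
\[
|\det DH(y)|=\Jac(Dp_x|F^\perp)\,\Jac(Dq_{f^nx}|Df^nF)\,\Jac(Df^n|F).
\]
The first two factors are bounded away from $0$ and $\infty$. Since the
image of $H$ is uniformly bounded, a change of variables gives
\eqref{eq:upper}. Of $f$ we used only $f(\overline V)\subset V$, the
invariance of $\cC$ and \eqref{eq:chord}, and these persist under small
$C^1$ perturbations.
\end{proof}

\begin{lemma}\label{le:dist}
Let $x\in V$, $y\in B_n(x,r_0)$, and let $F,F'$ be $cu$-spaces at $x,y$
respectively. Then
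\[
\Big|\log\frac{\Jac(Df^n|F)}{\Jac(Df^n|F')}\Big|
\le C+C\sum_{j=0}^{n}d(f^jx,f^jy)^\alpha .
\]
\end{lemma}

\begin{proof}
Identify nearby tangent spaces by parallel transport, which takes $\cC$
into $\cC_2$ if $r_0$ was chosen small. Let $\theta_j$ be the distance
between $Df^jF$ and $Df^jF'$, and let $\beta_j=d(f^jx,f^jy)^\alpha$. As
$Df$ is $\alpha$-H\"older, (C4) gives
$\theta_{j+1}\le\theta_j/2+C\beta_j$. Hence
$\sum\theta_j\le C+C\sum\beta_j$. The logarithms of $\Jac(Df|Df^jF)$
and $\Jac(Df|Df^jF')$ differ by at most $C(\theta_j+\beta_j)$, and we
sum over $j$.
\end{proof}

\section{Recurrence of typical orbits to the equilibria}
\label{sec:rec}

\subsection{Entropy of limit measures}

Let $\psi=\log\Jac(Df|E^{cu})$, a continuous function on $\overline V$.
By (C3), the two smallest singular values of $Df|E^{cu}$ have product
at least $e$. The others therefore exceed $1$, and $\psi\ge1$.

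\begin{proposition}\label{pr:entropy}
Let $f_j\to f$ in the $C^1$ topology and $n_j\to\infty$. Let $m_j$ be
probability measures on $V$ with $m_j\le e^{o(n_j)}\m$, and suppose
that
\[
\nu_j=\frac1{n_j}\sum_{i<n_j}(f_j^i)_*m_j\longrightarrow\nu .
\]
Then $\nu$ is $f$-invariant and
\begin{equation}\label{eq:formula}
\nu(\Lambda\setminus\sing(G))=1,\qquad
h_\nu(f)=\int\psi\,d\nu=\int\Sigma^+\,d\nu .
\end{equation}
\end{proposition}

\begin{proof}
The limit $\nu$ is $f$-invariant and is supported in
$\overline V\subset U$, hence in $\Lambda$.

Consider any limit, as $i,j\to\infty$, of spaces $Df_j^iF$, where $F$
ranges over $cu$-spaces at points of $V$. All its backward
$Df$-iterates are $cu$-spaces over $\overline V$. So it lies over
$\Lambda$ and equals $E^{cu}$, by (C4). Writing $n=n_j$ and computing
$J$ for $f_j$, we deduce that, uniformly in $y\in V$,
\[
\log J_{n-1}(y)=\sum_{i<n}\psi(f_j^iy)+o(n).
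\]

Given $\epsilon>0$, take a finite partition $\cP$ of $M$ into sets of
diameter less than $r_0$, with $\nu$-null boundaries, on each of which
$\psi$ varies by less than $\epsilon$. Let
$\cP_j^n=\bigvee_{i<n}f_j^{-i}\cP$. By \eqref{eq:upper} for $f_j$, the
atom containing $x\in V$ satisfies
\[
-\log m_j(\cP_j^n(x))\ge\sum_{i<n}\psi(f_j^ix)-\epsilon n-o(n).
\]
Integrating in $m_j$, we get for each fixed $\ell\ge1$
\[
\int\psi\,d\nu_j-\epsilon-o(1)\le\frac1nH_{m_j}(\cP_j^n)
\le\frac1\ell H_{\nu_j}(\cP_j^\ell)+\frac{2\ell}{n}\log\#\cP .
\]
The second inequality is the usual consequence of subadditivity and
concavity of entropy \cite[proof of Theorem 8.6]{Wa}. The law of
$(f_j^ix)_{i<\ell}$ under $\nu_j$ converges to that of
$(f^ix)_{i<\ell}$ under $\nu$, and products of atoms of $\cP$ have null
boundary for the latter. Letting $j\to\infty$, then $\ell\to\infty$ and
$\epsilon\to0$, we obtain $h_\nu(f)\ge\int\psi\,d\nu$.

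At $\nu$-almost every regular point, $G$ has Lyapunov exponent zero, by
Poincar\'e recurrence. By (C3), the other $k-1$ exponents along
$E^{cu}$ are then at least $1$. Thus $\Sigma^+$ is the sum of all the
exponents along $E^{cu}$ at such points. On $\sing(G)$ the map $f$ is
the identity. Since entropy is affine, Ruelle's inequality gives
\[
\int\psi\,d\nu\le h_\nu(f)
\le\int_{\Lambda\setminus\sing(G)}\Sigma^+\,d\nu
=\int_{\Lambda\setminus\sing(G)}\psi\,d\nu .
\]
As $\psi\ge1$, this forces \eqref{eq:formula}.
\end{proof}

\begin{corollary}\label{cor:limits}
Every accumulation point of a sequence $(\lambda_j)$ as in
Theorem~\ref{thm:B} satisfies \eqref{eq:formula}. In particular, so
does every physical measure of $G$ supported in $\Lambda$.
\end{corollary}

\begin{proof}
Let $\phi^j_t$ be the flow of $G_j$ and $f_j=\phi^j_1$. Every orbit in
$B(\lambda_j)$ enters $U$, so $B(\lambda_j)\cap U$ has positive volume.
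Let $m_j'$ be the normalized volume on this set, and
$m_j=\int_{T+1}^{T+2}(\phi^j_t)_*m'_j\,dt$. This measure has a bounded
density, and $m_j(V)=1$ for large $j$. By dominated convergence,
$\frac1n\sum_{i<n}(f_j^i)_*m_j\to\lambda_j$ as $n\to\infty$. Apply
Proposition~\ref{pr:entropy} with $n_j$ growing fast enough.
\end{proof}

\subsection{Positive density of good times}

For $\eta>0$, consider the compact set
\[
\cG_n(\eta)=\big\{x\in\Omega_\eta:\ f^nx\in\Omega_{2\eta}\text{ and }
|G(\phi_tx)|\ge\eta e^{-(n-t)/4}\text{ for all }t\in[0,n]\big\}.
\]
We call $n$ a \emph{good time} for $x$ if $x\in\cG_n(\eta)$, and call
$x$ \emph{$\eta$-typical} if its good times have lower density at least
$1/2$. Observe that if $x\in\cG_n(\eta)$ and
\begin{equation}\label{eq:near}
d(\phi_ty,\phi_tx)\le\tfrac14\min\{\eta,r_0\},\quad
|G(\phi_ty)|\ge\tfrac34|G(\phi_tx)|\quad\text{for all }t\in[0,n],
\end{equation}
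then $y\in B_n(x,r_0)\cap\inter\cG_n(\eta/2)$. Set $\kappa=1/(4L)$.

\begin{lemma}\label{le:pliss}
Let $X\subset\Omega$ be compact, and let $\eta>0$ be small enough in
terms of $X$. If $x\in\Omega_\eta$ and $\{i:f^ix\notin X\}$ has upper
density at most $\kappa/2$, then $x$ is $\eta$-typical.
\end{lemma}

\begin{proof}
Let $S_n=\kappa n-\#\{1\le i\le n:f^ix\notin X\}$. This sequence rises
by at most $\kappa$ at each step, and $\liminf S_n/n\ge\kappa/2$. Hence
the times $n\ge1$ with $S_n=\max_{0\le j\le n}S_j$ have lower density
at least $1/2$. For such $n$,
\[
\#\{j<i\le n:f^ix\notin X\}\le\kappa(n-j),\qquad0\le j<n.
\]
In particular $f^nx\in X$. Taking $j=\lfloor t\rfloor$, we find for
each $t\in[0,n)$ an integer $i$ with $f^ix\in X$ and
$0<i-t\le2+\kappa(n-t)$. Therefore
$|G(\phi_tx)|\ge e^{-2L}e^{-(n-t)/4}\min_X|G|$. It suffices that
$\eta\le e^{-2L}\min_X|G|$ and $X\subset\Omega_{2\eta}$.
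\end{proof}

\begin{proposition}\label{pr:typical}
There is $\eta>0$ such that Lebesgue almost every point of
$\Omega_\eta$ is $\eta$-typical, and Lebesgue almost every point of
$\cB$ has an $f$-iterate in $\Omega_\eta$.
\end{proposition}

\begin{proof}
Let $A_{j,n}$ be the set of $x\in V$ such that $f^ix\notin\Omega_{1/j}$
for at least $\kappa n/2$ indices $0\le i<n$. We claim that, for some
$j$, we have $\m(A_{j,n})\le n^{-2}$ for all $n\ge j$. Otherwise choose
$n_j\ge j$ violating this bound, and let $m_j$ be the normalized volume
on $A_{j,n_j}$. With $f_j=f$, any accumulation point $\nu$ of the
measures $\nu_j$ of Proposition~\ref{pr:entropy} gives mass at least
$\kappa/2$ to each closed set $M\setminus\inter\Omega_{1/l}$. So
$\nu(M\setminus\Omega)\ge\kappa/2$, contradicting \eqref{eq:formula}.

For this $j$ and almost every $x\in V$, the Borel--Cantelli lemma shows
that the iterates outside $X=\Omega_{1/j}$ have upper density at most
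$\kappa/2$. Now apply Lemma~\ref{le:pliss}, and recall that every point
of $\cB$ has an iterate in $V$.
\end{proof}

\section{The volume of dynamical balls at good times}
\label{sec:balls}

In this section $\eta>0$ is arbitrary. From now on constants may depend
on $\eta$. Put $\epsilon_n(t)=e^{-t/2}+e^{-(n-t)/2}$.

\begin{proposition}\label{pr:volume}
There are $C>0$ and $0<r<\min\{\eta,r_0/4\}$ such that, for all
$n\ge1$, $x\in\cG_n(\eta)$ and $y\in B_n(x,2r)$:
\begin{enumerate}
\item for some $|s|\le1$, we have
$d(f^j\phi_sy,f^jx)\le\epsilon_n(j)$ for all $0\le j\le n$;
\item $J_n(y)\ge C^{-1}J_n(x)$;
\item $\m(B_n(x,r))\ge C^{-1}J_n(x)^{-1}$.
\end{enumerate}
\end{proposition}

We first prove an infinitesimal version of item (1), and then integrate
it.

\subsection{The linear estimate}

For $v\in T_yM$ write $v_t=D\phi_t\,v$. In particular
$G_t=G(\phi_ty)$.

\begin{lemma}\label{le:linear}
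Let $x\in V$, $y\in B_n(x,r_0)\cap\cG_n(\eta/2)$ and $v\in T_yM$. There
is $a\in\RR$, depending continuously on $(y,v)$, such that
\[
|a|\le C|DH\,v|\qand
|v_t-aG_t|\le C\,\epsilon_n(t)\,|G_t|\,|DH\,v|
\quad\text{for }t\in[0,n].
\]
\end{lemma}

\begin{proof}
Since $y\in\Omega$, the graph $F$ of the linear map
$E^{cu}_y\to E^s_y$,
$\xi\mapsto\langle\xi,G^{cu}\rangle G^s/|G^{cu}|^2$, is a $cu$-space
containing $G_0$. By (C1) and \eqref{eq:proj}, $F$ is complementary to
the kernel of $D(q_{f^nx}\circ f^n)(y)$. Decompose, continuously in
$(y,v)$,
\[
v=u+w+aG_0,\qquad Dq_{f^nx}\,u_n=0,\quad w\in F,\quad w\perp G_0 .
\]
By linearity we may assume $|DH\,v|=1$. Then \eqref{eq:proj} gives
$|w_n+aG_n|\le3$, and so $|w_n\wedge G_n|\le C$. Sectional expansion
(C3) and the definition of good times yield
\[
b(t):=\frac{|w_t\wedge G_t|}{|G_t|^2}
\le\frac{Ce^{-(n-t)}}{e^{-(n-t)/2}}=Ce^{-(n-t)/2}.
\]

We claim that $\rho(t)=|w_t|/|G_t|$ obeys a bound of the same form.
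Suppose $w\ne0$. Both $w_t$ and $G_t$ solve the variational equation
$\frac{D}{dt}\xi=\nabla_\xi G$. Let $S$ be the symmetric part of
$\nabla G$, and let $\hat w,\hat G$ be the unit vectors along
$w_t,G_t$. Then
\[
\frac{\rho'}{\rho}
=\langle S\hat w,\hat w\rangle-\langle S\hat G,\hat G\rangle
=\langle S(\hat w-\hat G),\hat w+\hat G\rangle
\le L|\hat w-\hat G||\hat w+\hat G|=2L|\hat w\wedge\hat G| .
\]
That is, $\rho'\le2Lb$. Also $\rho(0)=b(0)$, because $w\perp G_0$.
Integrating, we get
\[
|w_t|\le Ce^{-(n-t)/2}|G_t|,\qquad t\in[0,n].
\]

At $t=n$, where $|G_n|\ge\eta/2$, this gives $|a|\le C$. At $t=0$ it
then gives $|w+aG_0|\le C$, whence $|Dp_x\,u|\le C$. If $u\neq0$, then
$u_n\notin\cC$ by \eqref{eq:proj}, and so $u_j\notin\cC$ for all
$0\le j\le n$. Thus $|u|\le C$ by \eqref{eq:proj}, and (C2) gives
\[
|u_t|/|G_t|\le Ce^{-t}|u|/|G_0|\le Ce^{-t},
\]
since $|G|$ is bounded away from zero on $\Omega_{\eta/2}$. As
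$v_t-aG_t=u_t+w_t$, the lemma follows.
\end{proof}

\subsection{Shadowing and volume estimates}

\begin{proof}[Proof of Proposition~\ref{pr:volume}]
Let $|\xi|\le\delta$ in the target of $H$, where $\delta>0$ is a small
constant. Consider the curve $y(\tau)=H^{-1}(\tau\xi)$, with $y(0)=x$,
on the largest interval $I\subset[0,1]$ containing $0$ on which it is
defined and lies in $\inter\cG_n(\eta/2)$. This interval is open in
$[0,1]$. Since $DH\,y'=\xi$, Lemma~\ref{le:linear} gives
$|\partial_\tau\phi_ty(\tau)|\le C|\xi|\,|G(\phi_ty(\tau))|$. As $|G|$
is bounded and Lipschitz, it follows that
\begin{equation}\label{eq:lift}
d(\phi_ty(\tau),\phi_tx)\le C|\xi|\qand
\Big|\log\frac{|G(\phi_ty(\tau))|}{|G(\phi_tx)|}\Big|\le C|\xi|
\end{equation}
for $\tau\in I$ and $t\in[0,n]$. For small $\delta$, the curve thus
stays in the compact set defined by \eqref{eq:near}, which lies in
$B_n(x,r_0)\cap\inter\cG_n(\eta/2)$. So $I$ is also closed, and
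$I=[0,1]$.

Let $a(\tau)$ be given by Lemma~\ref{le:linear} for the vector
$y'(\tau)$, and put $s(\tau)=-\int_0^\tau a$. Then
$|s(\tau)|\le C\delta$ and
\[
\big|\partial_\tau\big[\phi_{t+s(\tau)}y(\tau)\big]\big|
=\big|D\phi_{s(\tau)}\big(D\phi_t\,y'(\tau)
-a(\tau)G(\phi_ty(\tau))\big)\big|
\le C\delta\,\epsilon_n(t).
\]
Hence $y=H^{-1}(\xi)$ and $s=s(1)$ satisfy
$d(f^j\phi_sy,f^jx)\le C\delta\,\epsilon_n(j)$. For small $\delta$ this
gives the conclusion of (1) for $y$, and also
$\phi_sy\in B_n(x,r_0)$. Moreover $s$ is small, so $D\phi_sE^{cu}_y$ is
a $cu$-space. For every $cu$-space $F$ at $y$ we obtain
\begin{equation}\label{eq:jac}
\Jac(Df^n|F)\asymp\Jac(Df^n|E^{cu}_y)
\asymp\Jac(Df^n|D\phi_sE^{cu}_y)\asymp J_n(x).
\end{equation}
The middle comparison holds because $f^n$ commutes with $\phi_s$. The
other two are Lemma~\ref{le:dist} for the pairs $(y,y)$ and
$(x,\phi_sy)$, since $\sum_j\epsilon_n(j)^\alpha\le C$.

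We have $|H(y)|\le Cd_n(x,y)$. So we can choose $r$ such that $H$ maps
$B_n(x,2r)$ into the ball of radius $\delta$. As $H$ is injective, the
above applies to every $y\in B_n(x,2r)$, proving (1) and (2). By
\eqref{eq:lift}, $H(B_n(x,r))$ contains a ball of fixed radius. By
\eqref{eq:jac} and Lemma~\ref{le:upper}, $|\det DH|\le CJ_n(x)$ on
$B_n(x,r)$. This proves (3).
\end{proof}

\subsection{Concatenation of good segments}

Abbreviate $\cG_n=\cG_n(\eta)$. For a compact set $K\subset M$, define
\[
N_n(K)=\bigcup_{x\in K\cap\cG_n}B_n(x,r).
\]
Let $\Gamma_n(K)$ be a maximal subset of $K\cap\cG_n$ whose points are
at mutual $d_n$-distance at least $2r$. The balls $B_n(x,2r)$,
$x\in\Gamma_n(K)$, cover $K\cap\cG_n$, and the balls $B_n(x,r)$ are
disjoint. By Proposition~\ref{pr:volume}(3),
\begin{equation}\label{eq:sum}
\sum_{x\in\Gamma_n(K)}J_n(x)^{-1}\le C\m(N_n(K)).
\end{equation}

\begin{corollary}\label{cor:product}
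For all compact sets $E,D$ and all $n,m\ge1$,
\[
\m\big(E\cap\cG_n\cap f^{-n}(D\cap\cG_m)\big)
\le C\,\m(N_n(E))\,\m(N_m(D)).
\]
\end{corollary}

\begin{proof}
The set on the left is covered by the sets
$B_n(x,2r)\cap f^{-n}B_m(x',2r)$, with $x\in\Gamma_n(E)$ and
$x'\in\Gamma_m(D)$. Each of them has $d_{n+m}$-diameter at most
$4r<r_0$. On it, $J_{n+m}\ge C^{-1}J_n(x)J_m(x')$ by
Proposition~\ref{pr:volume}(2). So its volume is at most
$CJ_n(x)^{-1}J_m(x')^{-1}$, by \eqref{eq:upper}. Now sum over $x,x'$
and use \eqref{eq:sum}.
\end{proof}

\section{Existence and finiteness of ergodic physical measures}
\label{sec:finite}

\subsection{Uniform volume of saturated sets}

Call $x$ and $y$ \emph{asymptotic} if $d(\phi_{t+s}y,\phi_tx)\to0$ as
$t\to+\infty$, for some $s\in\RR$. This is an equivalence relation. A
Borel set is \emph{saturated} if it is a union of equivalence classes.
Such sets are invariant under the flow. Examples are $\cB$, each basin
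$B(\mu)$, and the union $R$ of the basins of all ergodic measures of
the flow.

By the ergodic decomposition theorem, $R$ has full measure for every
flow-invariant probability measure. The same is then true for every
$f$-invariant probability measure $\nu$, since $R$ is invariant and
$\int_0^1(\phi_t)_*\nu\,dt$ is flow-invariant.

For a compact set $K$, let $K^*$ be the set of $y\in M$ for which there
are $x\in K$ and $|s|\le1$ with
\[
d(f^j\phi_sy,f^jx)\le e^{-j/2}\quad\text{for all }j\ge0.
\]
Every saturated set containing $K$ contains $K^*$. Passing to
convergent subsequences of the pairs $(x,s)$ shows that $K^*$ is
compact, and that $K_l^*\downarrow K^*$ whenever $K_l\downarrow K$.
Together with Proposition~\ref{pr:volume}(1), it also shows that
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}N_n(K)\subset K^*,\quad\text{and so}\quad
\limsup_{n\to\infty}\m(N_n(K))\le\m(K^*).
\end{equation}

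We can now prove \eqref{eq:key}. Take $\eta$ from
Proposition~\ref{pr:typical} and set $Y=\Omega_\eta$.

\begin{proposition}\label{pr:key}
There is $C_0>0$ such that every saturated set $A$ satisfies
\[
\m(A\cap Y)\le C_0\,\m(A)\,\m(A\cap R\cap Y).
\]
\end{proposition}

\begin{proof}
Let $E\subset A\cap Y$ be a compact set of positive volume, and let
$m_E$ be the normalized volume on $E$. Let $\nu$ be an accumulation
point of the averages $\frac1l\sum_{n=1}^lf^n_*m_E$. Since $\nu(R)=1$,
there is a compact set $K\subset R$ with $\nu(K)>3/4$. Let $O$ be a
compact neighborhood of $K$, and put
\[
E_n=E\cap\cG_n\cap f^{-n}O .
\]
Almost every point of $E$ is $\eta$-typical, so by Fatou's lemma the
averages of $m_E(\cG_n)$ have lower limit at least $1/2$. The averages
of $m_E(f^{-n}O)$ have upper limit greater than $3/4$. Hence
$m_E(E_n)\ge1/4$ for infinitely many $n$. Since $E^*\subset A$, by
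\eqref{eq:limsup} we can fix such an $n$ with $\m(N_n(E))\le2\m(A)$.

The compact set $D=f^nE_n$ lies in $A\cap O\cap\Omega_{2\eta}$. Almost
all of its points are $\eta$-typical, so Fatou's lemma gives
\[
\limsup_{m\to\infty}\m\big(E_n\cap f^{-n}(D\cap\cG_m)\big)
\ge\tfrac12\m(E_n)\ge\tfrac18\m(E).
\]
We have $N_m(D)\subset Y$ because $r<\eta$, and
$\limsup_mN_m(D)\subset D^*\subset A\cap O^*$. So
Corollary~\ref{cor:product} yields
\[
\m(E)\le C\,\m(A)\,\limsup_{m\to\infty}\m(N_m(D))
\le C\,\m(A)\,\m(A\cap O^*\cap Y).
\]
Let $O$ decrease to $K$, so that $O^*$ decreases to $K^*\subset R$.
Then take the supremum over $E$.
\end{proof}

\subsection{The ergodic basins cover the topological basin}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $A\subset\cB$ be saturated, with $\m(A)>0$. By invariance and
Proposition~\ref{pr:typical}, $\m(A\cap Y)>0$.
Proposition~\ref{pr:key} then gives
\[
\m(A\cap R)>0\qand\m(A)\ge1/C_0 .
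\]
The first inequality shows that $\cB\setminus R$ has zero volume. So
almost every $x\in\cB$ lies in the basin of an ergodic measure $\mu_x$,
which is supported in $\Lambda$.

Let $\pi$ be the image of the volume on $\cB\cap R$ under the Borel map
$x\mapsto\mu_x$. It is a finite measure on the compact metrizable space
of probability measures on $\Lambda$. Preimages of Borel sets under
this map are saturated, so every ball centered in the support of $\pi$
has mass at least $1/C_0$. Hence each point of the support is an atom
of mass at least $1/C_0$. The support is therefore a finite set
$\{\mu_1,\dots,\mu_N\}$ of ergodic physical measures, whose basins
cover almost all of $\cB$.

The basin of any measure supported in $\Lambda$ is contained in $\cB$,
because its orbits enter $U$. So $\Lambda$ supports no other physical
measure. Finally, each $\mu_i$ satisfies \eqref{eq:formula} by
Corollary~\ref{cor:limits}, and is SRB by
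Theorem~\ref{thm:classical}(2).
\end{proof}

\section{Statistical stability}
\label{sec:stab}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\mu$ be an accumulation point of $(\lambda_j)$. It is invariant
under the flow of $G$, and satisfies \eqref{eq:formula} by
Corollary~\ref{cor:limits}. The set
$Z=\cB\setminus\bigcup_iB(\mu_i)$ is saturated and has zero volume. It
suffices to show that $\mu(Z)=0$, since integrating time averages then
gives $\mu=\sum_i\mu(B(\mu_i))\,\mu_i$.

Suppose $\mu(Z)>0$. As $\mu(\Omega)=1$, Birkhoff's theorem shows that,
for $\mu$-almost every point, the frequency of iterates outside
$\Omega_{1/l}$ tends to $0$ as $l\to\infty$. By Lemma~\ref{le:pliss},
there is $\eta>0$ such that the set $Z'$ of $2\eta$-typical points of
$Z$ has positive $\mu$-measure. We use Section~\ref{sec:balls} and
\eqref{eq:limsup} with this value of $\eta$.

By the description of the exponents in the proof of
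Proposition~\ref{pr:entropy}, we may discard a $\mu$-null set and
assume that the unstable manifold of each $y\in Z'$ satisfies
$T_yW^u(y)\oplus\RR G(y)=E^{cu}_y$. By Theorem~\ref{thm:classical}(2),
some $y\in Z'$ is a Lebesgue density point of $Z'\cap W^u(y)$ in
$W^u(y)$. Flowing a small neighborhood of $y$ in $W^u(y)$ for a short
time, we obtain a $C^1$ disk $W\subset V$ of dimension $k$, tangent to
$E^{cu}_y$ at $y$. Let $\m_W$ be its volume. By \eqref{eq:near}, short
time shifts of $2\eta$-typical points are $\eta$-typical. So $W\cap Z$
contains a compact set $K$ of $\eta$-typical points with $\m_W(K)>0$.

If $W$ is small enough, its tangent spaces are $cu$-spaces, and
$\exp_x^{-1}z-\exp_x^{-1}z'\in\cC(x)$ for all $x,z,z'\in W$. By
\eqref{eq:chord} and \eqref{eq:proj}, the map $q_{f^nx}\circ f^n$ is
then injective on $W\cap B_n(x,r_0)$, with Jacobian at least
$3^{-k}J_n$ and uniformly bounded image. With
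Proposition~\ref{pr:volume}(2), this gives
\[
\m_W(B_n(x,2r))\le CJ_n(x)^{-1}\quad\text{for }x\in K\cap\cG_n .
\]
Summing over $\Gamma_n(K)$ and using \eqref{eq:sum}, we get
$\m_W(K\cap\cG_n)\le C\m(N_n(K))$. Fatou's lemma and \eqref{eq:limsup}
now give
\[
\tfrac12\m_W(K)\le\limsup_{n\to\infty}\m_W(K\cap\cG_n)
\le C\m(K^*)\le C\m(Z)=0,
\]
a contradiction.
\end{proof}

\end{document}
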